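\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dir}{Dirichlet's Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hw}{\widehat{w}}

\begin{document}

\title[Dirichlet improvable affine forms]{Hausdorff dimension of sets of Dirichlet improvable affine forms}
\author{Claude}
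\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real $m\times n$ matrix $A$ and $\bb\in\R^m$, let $\hw(A,\bb)$ be the supremum of those $w$ for which
$$\|A\bq+\bb-\bp\|<T^{-w}\quad\text{and}\quad\|\bq\|<T$$
can be solved in integer vectors for every large $T$. Kim and Kim (2022) found the Hausdorff dimension of $\{\hw=w\}$ for $w\le n/m$ and raised the problem for $w>n/m$. We solve it for all $m$, $n$ and $w$. The dimension is
$$mn+\Bigl(\frac{\sqrt{m+n}-\sqrt{w(mw-n)}}{1+w}\Bigr)^2$$
for $n/m<w\le 1+n/m$, and $mn-m+(m+n)/w$ for larger finite $w$. We also solve the singly metric problem for almost every $\bb$. This gives the dimension of the set of $\psi$-Dirichlet pairs for $\psi(T)=T^{-a}$, $a>1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m$ and $n$ and put $d=m+n$. We write $M_{m,n}(\R)$ for the space of real $m\times n$ matrices, $\|\cdot\|$ for the supremum norm, and $\|\cdot\|_\Z$ for the distance to the integer lattice. Uniform Diophantine approximation begins with the following result.

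\begin{dir}
If $A\in M_{m,n}(\R)$ and $T>1$, then $\|A\bq\|_\Z\le T^{-n/m}$ for some $\bq\in\Z^n$ with $0<\|\bq\|\le T$.
\end{dir}

A matrix is \emph{singular} if, for large $T$, the bound $T^{-n/m}$ can be multiplied by an arbitrarily small constant. By work of Cheung \cite{Ch}, Cheung and Chevallier \cite{CC}, Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}, and Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, the singular matrices have Hausdorff dimension $mn-mn/d$ when $d\ge3$. Improvements of the \emph{exponent} $n/m$ are harder to measure. Exact formulas for the Hausdorff dimension were obtained for $d=3$ in \cite{BCC,DFSU}, and asymptotic ones for larger $d$ in \cite{DFSU}.

We study the same question for affine forms $\bq\mapsto A\bq+\bb$. Given a non-increasing function $\psi$, the pair $(A,\bb)$ is \emph{$\psi$-Dirichlet} if for every large $T$ some $\bq\in\Z^n$ satisfies $\|A\bq+\bb\|_\Z^m<\psi(T)$ and $\|\bq\|^n<T$. Let $\widehat D_{m,n}(\psi)$ be the set of these pairs. Kleinbock and Wadleigh determined its Lebesgue measure.

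\begin{thm}\cite{KW}
The set $\widehat D_{m,n}(\psi)$ is conull if $\sum_j 1/(j^2\psi(j))<\infty$, and null otherwise.
\end{thm}

The \emph{uniform exponent} $\hw(A,\bb)$ is the supremum of those $w$ such that, for every large $T$, some $\bq\in\Z^n$ satisfies $\|A\bq+\bb\|_\Z<T^{-w}$ and $\|\bq\|<T$; see \cite{BL}. It equals $n/m$ almost everywhere. Kim and Kim proved a Hausdorff measure law for the complement of $\widehat D_{m,n}(\psi)$, and deduced the part of the dimension spectrum of $\hw$ below the generic value.

\begin{thm}\cite{KK}\label{thmKK}
For $0<w\le n/m$,
$$\dim_H\{(A,\bb):\hw(A,\bb)=w\}=mn+m-\frac{n-mw}{1+w}.$$
For each fixed $\bb\notin\Z^m$, the corresponding set of matrices has dimension smaller by $m$.
\end{thm}

In \cite[\S5.4]{KK} they raise the problem of the remaining range $w>n/m$; see also \cite[\S7]{KW} and \cite[\S5.8]{DFSU}. In this range a condition must hold at \emph{every} large scale, so the theory of limsup sets no longer applies. The closest results we know are the following.
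\begin{itemize}
\item For fixed $A$, the dimension in $\bb$ was expressed through the Diophantine properties of $A$ by Kim and Liao \cite{KL} for $m=n=1$, and by Kim and Neckrasov \cite{KN} in general.
\item For every fixed $\bb$, Aggarwal \cite{Ag} proved that $\{A:\hw(A,\bb)\ge w\}$ has packing dimension at most $mn-mw/(1+w)$. Mirzadeh \cite{Mi} computed the dimension of singular affine forms with a fixed rational shift, which concerns the endpoint $w=n/m$.
\end{itemize}

We determine the rest of the spectrum in all dimensions. Put
\begin{equation}\label{kappa}
\kappa(w)=\begin{dcases}
m-\Bigl(\frac{\sqrt{m+n}-\sqrt{w(mw-n)}}{1+w}\Bigr)^2&\text{if }\ \frac nm<w\le\frac{m+n}m,\\
2m-\frac{m+n}w&\text{if }\ \frac{m+n}m\le w<\infty.
\end{dcases}
\end{equation}
This function is continuous and strictly increasing, and $\kappa(d/m)=m$.

\begin{thm}\label{thm1}
For all $m,n\ge1$ and all $n/m<w<\infty$,
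$$\dim_H\{(A,\bb)\in M_{m,n}(\R)\times\R^m:\hw(A,\bb)=w\}=mn+m-\kappa(w).$$
\end{thm}

The singly metric statement is as follows, with $\dim_H\varnothing=0$.

\begin{thm}\label{thm2}
Let $m,n\ge1$ and $n/m<w<\infty$. For Lebesgue almost every $\bb\in\R^m$,
$$\dim_H\{A\in M_{m,n}(\R):\hw(A,\bb)=w\}=\max\{mn-\kappa(w),0\}.$$
\end{thm}

Thus the spectrum drops by $mn/d$ as $w$ passes $n/m$, and it has a second phase transition at $w=d/m$. For example, when $m=n=1$ the dimension in Theorem \ref{thm1} is
$$1+\Bigl(\frac{\sqrt2-\sqrt{w(w-1)}}{1+w}\Bigr)^2\quad(1<w\le2),\qquad\quad\frac2w\quad(2\le w<\infty).$$

Call $(A,\bb)$ \emph{trivial} if $\bb\in A\Z^n+\Z^m$. Trivial pairs have $\hw=\infty$. They form a set of dimension $mn$, whose slices over $\bb\notin\Z^m$ have dimension $mn-m$. The upper bounds in both theorems will be proved for the larger set of non-trivial pairs with $\hw\ge w$. By continuity of $\kappa$ we obtain the following.

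\begin{cor}
Suppose that $\log\psi(T)/\log T\to-a$ with $1<a<\infty$. Then
$$\dim_H\widehat D_{m,n}(\psi)=\max\{mn+m-\kappa(an/m),\,mn\}.$$
For almost every $\bb$, the slice over $\bb$ has dimension smaller by $m$.
\end{cor}

The first branch of \eqref{kappa} is the minimum over $\theta>1$ of
\begin{equation}\label{theta}
\frac{\theta(mw\theta-n)}{(\theta-1)(1+w\theta)}.
\end{equation}
This is the codimension one expects if successive solutions satisfy $\|\bq_{k+1}\|\approx\|\bq_k\|^\theta$ and behave independently. Such sequences of scales also govern uniform approximation in integer bases \cite{BLi} and in the homogeneous problem \cite{BCC,DFSU}. The main work is to show that no dependence between the solutions does better.

The paper is organized as follows. Section 2 describes the successive minima of the lattices attached to $A$ by a version of the templates of \cite{DFSU}; we do not use the variational principle of that paper. Section 3 proves the upper bound. We derive three covering estimates for pairs that follow a given template, and show by a Lyapunov function that one of them always has the required strength. The hardest case is that of solutions which remain for a long time in a rational affine subspace. There we show that creating the subspace has a definite cost, and that the later constraints it puts on $\bb$ can be charged in advance. Section 4 proves the lower bound by two constructions of measures. Section 5 lists some open questions.

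\section{Preliminaries}

\subsection{Hausdorff dimension and auxiliary lemmas}
A non-zero finite Borel measure $\mu$ has \emph{exponent} $s$ if, for every $s'<s$, all balls of sufficiently small radius $r$ have measure at most $r^{s'}$. By the mass distribution principle, such a measure vanishes on every set of dimension less than $s$. We also use the following consequence of \cite[Theorem 7.7]{Mat}.

\begin{lem}[Slicing]\label{slice}
Let $\cE\subset M_{m,n}(\R)\times\R^m$. For almost every $\bb$, the set $\{A:(A,\bb)\in\cE\}$ has dimension at most $\max\{\dim_H\cE-m,0\}$.
\end{lem}

Let $\Lambda\subset\R^d$ be a lattice with successive minima $\lambda_1\le\dots\le\lambda_d$, and let $V_j$ be the span of independent vectors realizing the first $j$ of them. We use the following classical facts \cite{Cas}, with constants depending only on $d$.
\begin{itemize}
\item The covolume of $\Lambda\cap V_j$ is $\asymp\lambda_1\cdots\lambda_j$ (Minkowski).
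\item The minima of the dual lattice are $\asymp\lambda_d^{-1},\dots,\lambda_1^{-1}$ (Mahler).
\item Every point of $\R^d$ is within $d\lambda_d/2$ of $\Lambda$.
\item A ball of radius $r$ contains $\ll\prod_i\max(1,r/\lambda_i)$ points of $\Lambda$.
\end{itemize}

\subsection{Homogeneous dynamics}
From now on $w>n/m$ is fixed, $\kappa=\kappa(w)$, and
$$\sigma=\frac1{1+w},\quad\tau=\frac w{1+w},\quad\gamma=m\tau-n\sigma=m-d\sigma>0,\quad\nu=\frac\gamma\tau=m-\frac nw.$$
We use the Dani correspondence in the normalization
$$\Lambda_t(A)=\{(e^t(A\bq-\bp),\bq):\bp\in\Z^m,\ \bq\in\Z^n\}.$$
A \emph{solution at time $t$} for $(A,\bb)$ is a vector $\bq\in\Z^n$ with $\|\bq\|\le e^{\sigma t}$ and $\|A\bq+\bb\|_\Z\le e^{-\tau t}$. If $\hw(A,\bb)>w$, there are solutions at all large times. We call $t$ a \emph{switching time} for $A$ if some $\bv\in\Z^n$ satisfies
$$e^{\sigma t}\le\|\bv\|\le3e^{\sigma t}\quad\text{and}\quad\|A\bv\|_\Z\le2e^{-\tau t}.$$

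\begin{lem}\label{switch}
Suppose that $(A,\bb)$ has a solution at every time in $[t_1,t_2]$, and that this interval contains no switching time. Then every solution at time $t_2$ has norm less than $2e^{\sigma t_1}$. In particular, a non-trivial pair with solutions at all large times has arbitrarily large switching times.
\end{lem}

\begin{proof}
Otherwise some solution at time $t_2$ has norm $2e^{\sigma t}$ with $t\in[t_1,t_2]$. Subtracting a solution at time $t$ shows that $t$ is a switching time. If the solutions stay bounded as $t_2\to\infty$, then one of them is exact and the pair is trivial.
\end{proof}

\subsection{Templates}
The following notion is a limiting form of the templates of \cite{DFSU}, which grew out of the parametric geometry of numbers of Schmidt and Summerer \cite{SS} and Roy \cite{Roy}.

\begin{defi}
A \emph{template} is a tuple $f=(f_1\le\dots\le f_d)$ of non-decreasing $1$-Lipschitz functions on $[0,1]$, with $f(0)=0$ and $\sum_if_i(t)=mt$, such that $F_j=f_1+\dots+f_j$ is convex and piecewise linear with integer slopes on every interval where $f_j<f_{j+1}$. A time $t\in(0,1)$ is \emph{regular} if $f$ is differentiable at $t$.
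\end{defi}

Put $f_{A,L}(t)=(L^{-1}\log\lambda_i(\Lambda_{Lt}(A)))_{i\le d}$. Below, $\varepsilon$ is small, $L$ is large in terms of $\varepsilon$, and $X\lesssim Y$ means $X\le e^{O(\varepsilon L)}Y$.

\begin{lem}\label{limit}
\begin{enumerate}
\item For fixed $A$, every sequence $L\to\infty$ has a subsequence along which $f_{A,L}$ converges uniformly on $[0,1]$ to a template.
\item Let $f$ be a template. Suppose that on $[t,t+\ell]$ we have $f_j<f_{j+1}$, $F_j'=l$ and $\|f_{A,L}-f\|\le2\varepsilon$. Let $s_1\ge s_2\ge\cdots$ be the singular values of the projection $\R^d\to\R^m$ restricted to the space $V_j$ of $\Lambda_{Lt}(A)$. Then
\begin{equation}\label{sv}
s_i\gtrsim1\ \text{ for }i\le l,\qquad s_i\lesssim e^{-L\ell}\ \text{ for }i>l.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The components of $f_{A,L}$ are non-decreasing and $1$-Lipschitz, with sum $mt+O(1/L)$. As long as $\lambda_j<\lambda_{j+1}$, the space $V_j$ comes from one fixed sublattice of $\Z^d$. During a time $x\ge0$ its covolume is multiplied by $\asymp\prod_i\max(1,e^xs_i)$. Part (1) follows from this, Minkowski's theorem and the Arzel\`a--Ascoli theorem.

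In (2) we get $\sum_i(x+\log s_i)^+=lx+O(\varepsilon L)$ for $0\le x\le L\ell$. Taking $x=\min(L\ell,-\log s_l)$ gives the first bound, and then $x=L\ell$ gives the second.
\end{proof}

Fix a template $f$. For a level $h$ and a time $t$ put
$$p(h,t)=\#\{i:f_i(t)>h\},\qquad N(h,t)=\sum_i(h-f_i(t))^+,$$
$$M(h,t)=\sum_i(f_i(t)-h)^+=N(h,t)+mt-dh.$$
For regular $t$ put
$$a(h,t)=\sum_{f_i\le h}(1-f_i'),\qquad c(h,t)=\sum_{f_i>h}f_i',\qquad\chi(t)=\sum_{f_i<f_j}(1-f_i')f_j',$$
where all functions are evaluated at $t$ and the last sum is over pairs $(i,j)$. Then $a\in[0,n]$ and $c\in[0,m]$ are integers. With $\bar a=n-a$ we have $p=\bar a+c$, and clearly $\chi\ge ac$. The quantity $mn-\chi$ is the local contraction rate of \cite{DFSU}.

\emph{When the level is omitted, it is $h=\sigma t$.} Thus $M(t)=N(t)+\gamma t$. Since $f_i(t)\le t$, it follows that $p(t)\ge\nu$ for $t>0$. Almost everywhere,
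\begin{equation}\label{Nprime}
N'=\sigma a-\tau(m-c)=\tau c-\sigma\bar a-\gamma.
\end{equation}

\begin{lem}\label{mono}
For fixed $h$ and $Y$, the functions $a(h,t)$ and $\sum_{f_i(t)\ge t-Y}f_i'(t)$ are non-increasing on the set of regular times.
\end{lem}

\begin{proof}
Given any $t_0$, let $j=\#\{i:f_i(t_0)\le h\}$. Then $F_j$ is convex near $t_0$. So for regular $t\le t_0\le t'$ close to $t_0$,
$$a(h,t)=j-F_j'(t)\ge j-F_j'(t')\ge a(h,t').$$
This proves the first claim. The second is the first applied to $(t-f_{d+1-i}(t))_i$, which is a template with $m$ and $n$ interchanged.
\end{proof}

Call $s\in[0,1]$ \emph{active} if $a(\sigma s,t)\ge1$ for all regular $t<s$, and let $\cA$ be the set of active times. It contains $0$, and it is closed because $a(\cdot,t)$ is non-decreasing and right-continuous. By Lemma \ref{mono} and its proof, a regular time $t$ is active if and only if $a(t)\ge1$. When $1\in\cA$, we call the components $(s,s')$ of $[0,1]\setminus\cA$ \emph{gaps}.

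\begin{lem}\label{noswitch}
If $s\in[0,1]\setminus\cA$, there are $\varepsilon>0$ and a neighborhood $U$ of $s$ such that, for large $L$, no matrix $A$ with $\|f_{A,L}-f\|\le\varepsilon$ has a switching time in $LU$.
\end{lem}

\begin{proof}
Choose a regular $t<s$ with $a(\sigma s,t)=0$ and let $j=\#\{i:f_i(t)\le\sigma s\}<d$. Then $F_j'=j$ near $t$. A switching time $Ls_1$ with $s_1$ close to $s$ gives a vector of $\Lambda_{Lt}(A)$ of norm $\asymp e^{\sigma Ls_1}$, which is less than $\lambda_{j+1}$. So $j\ge1$ and the vector lies in $V_j$. The projection to $\R^m$ shrinks it by a factor $\ll e^{-L(s_1-t)}$, contrary to \eqref{sv}.
\end{proof}

\subsection{The function $\kappa$}
Define $E$ by
$$\kappa=m\tau+\gamma+E=n\sigma+2\gamma+E.$$
If $w\ge d/m$, then $E=\sigma(m-d/w)$ and $\gamma\ge m\sigma$. If $w<d/m$, put
$$z=\sqrt{m-\kappa}=\sigma\sqrt d-\sqrt{\tau\gamma},\qquad B=\tau z^2,\qquad u=\sqrt{\gamma/B},\qquad\theta=1+u.$$
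We also put $k_0=(n\sigma+2\tau\nu)/(\sigma+2\tau)$, which lies between $n$ and $\nu$.

\begin{lem}\label{const}
Let $w<d/m$.
\begin{enumerate}
\item $E=2\sqrt{B\gamma}\le m\sigma/2$ and $B\theta^2=B+E+\gamma=\sigma\kappa$. Moreover, $\kappa$ equals \eqref{theta}.
\item $\kappa\le2k_0$ and $E\le\sigma k_0$.
\item If $n\ge2$, then $\kappa\le n^2(\sigma+\gamma)/(n-\sigma)$.
\item If $\nu\le1$, then $\kappa\le(1-\nu)(n\sigma+\sigma^2)+\nu(n+1)$. Hence $\kappa\le n+1$ and $E\le n\gamma+\sigma^2$.
\item If $n\ge2$ and $w\le1$, then $E\le\sigma(1+(n-1)\nu/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $E=d\sigma^2-\tau\gamma-z^2=2z\sqrt{\tau\gamma}\le d\sigma^2/2\le m\sigma/2$, and $B+E+\gamma=\tau(m-\kappa)+\kappa-m\tau=\sigma\kappa$. For $x>0$, the inequality $E\le x\gamma+B/x$ rearranges to
$$(x+\tau)\kappa\le(x+1)\bigl(n\sigma+(x+1)\gamma\bigr).$$
Equality holds at $x=1/u$, which gives \eqref{theta}. The choices $x=1$ and $x=n-1$ give (2) and (3). For (4) take $x=n$, and note that the resulting bound is affine in $\nu$. Finally, $x=n\sigma-\tau$ gives $E\le\sigma(1+\tau(n+1/n-2w)\nu)$, and (5) follows from
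$$(n-1)(1+w)-2w(n+\tfrac12-2w)=(n-2)(1-w)+(1-2w)^2\ge0.\qedhere$$
\end{proof}

\section{Proof of the upper bound}

\begin{thm}\label{upper}
The set of non-trivial pairs with $\hw(A,\bb)\ge w$ has Hausdorff dimension at most $mn+m-\kappa(w)$.
\end{thm}

\subsection{The number of covering balls}
Let $f$ be a template with $1\in\cA$, and define its \emph{cost} by
$$C(T)=\int_0^T(\chi(t)+\tau c(t))\,dt.$$
The first term measures the constraint on $A$, as in the upper bound of \cite{DFSU}. The second measures the constraint on $\bb$, and is an infinitesimal form of the count in \cite{KN}. We call $(T,K)$ an \emph{estimate} for $f$ in each of the following situations.
\begin{itemize}
\item[(E1)] $0<T\le1$ and $K=C(T)$.
\item[(E2)] $(s,s')$ is a gap, $T=\sigma s+\tau s'$, and $K=C(s)-N(s)+m(T-s)+\int_s^T\chi$.
\item[(E3)] For some $j\ge1$, $Y<\tau T$ and $T'>T>0$ we have
$$f_{d-j}(t)<f_{d-j+1}(t)=\dots=f_d(t)=t-Y\quad\text{on }[T,T'],$$
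and $K=C(T)+\min\{\tau(T'-T),\sigma T\}$.
\end{itemize}
Fix $t_0$ and let $\cD$ be the set of pairs in $[0,1]^{mn+m}$ that have a solution at every time $t\ge t_0$.

\begin{prop}\label{cover}
Let $(T,K)$ be an estimate for $f$ and let $K'<K$. There is $\varepsilon>0$ such that, for large $L$, the set $\{(A,\bb)\in\cD:\|f_{A,L}-f\|\le\varepsilon\}$ can be covered by $e^{L((mn+m)T-K')}$ balls of radius $e^{-LT}$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the $e^{-LT}$-neighborhood of this set. Given $\varepsilon_1>0$, it suffices to show that $\mathcal N$ has volume at most $e^{-L(K-O(\varepsilon_1))}$ when $\varepsilon$ is small. Let $(A',\bb')\in\mathcal N$, and let $(A,\bb)$ be a pair of the set within $e^{-LT}$ of it. Then $\|f_{A',L}-f\|\le2\varepsilon$ on $[0,T]$. Up to a constant factor in the error, solutions for $(A,\bb)$ at times $\le LT$ are solutions for $(A',\bb')$.

Call $[t,t+\ell]\subset(0,T)$ \emph{good} if $t$ is regular, if each strict inequality $f_j(t)<f_{j+1}(t)$ persists on the interval with $F_j$ linear there, and if $f_i(t)>\sigma t$ implies $f_i(t)>\sigma(t+\ell)$. All short intervals starting at a regular time are good. By the Vitali covering theorem and the Lebesgue differentiation theorem, the integral of $\chi$ or of $c$ over a subinterval of $[0,T]$ is approximated arbitrarily well by a sum $\sum\ell\chi(t)$ or $\sum\ell c(t)$ over finitely many disjoint good intervals in it. These intervals are chosen before $\varepsilon$.

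\medskip\noindent\textbf{Step 1: the matrix.}
Let $\mathcal M$ be the projection of $\mathcal N$ to $M_{m,n}(\R)$, and let $v(t)$ be the volume of its $e^{-Lt}$-neighborhood. We claim that $v(t+\ell)\lesssim e^{-L\ell\chi(t)}v(t)$ for a good interval.

Let $0=j_0<j_1<\dots<j_r=d$ be the ends of the blocks of equal values among the $f_i(t)$, and let $l_i=F_{j_i}'(t)$. Fix $A_0\in\mathcal M$, and consider $A'=A_0+e^{-Lt}X\in\mathcal M$ with $X$ bounded. The bounded map $\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$ sends $\Lambda_{Lt}(A_0)$ to $\Lambda_{Lt}(A')$, and hence sends the spaces $V_{j_i}$ of the first lattice to those of the second. So the restriction of the $m\times d$ matrix $(I\ X)$ to each $V_{j_i}$ satisfies \eqref{sv} with $l=l_i$. This remains true if $X$ is changed by $O(e^{-L\ell})$. We must show that such $X$ have volume $\lesssim e^{-L\ell\chi(t)}$.

Multiply $(I\ X)$ on the left by all $m\times m$ matrices near $I$, and pass to an orthonormal basis adapted to the flag. It is then enough to bound the volume of the bounded $m\times d$ matrices whose first $j_i$ columns satisfy \eqref{sv} with $l=l_i$, for each $i$. Going through the blocks in order, we can select $l_i-l_{i-1}$ columns in the $i$th block, each at distance $\gtrsim1$ from the span of those selected before. This uses the first bound in \eqref{sv}. By the second bound, all of the first $j_i$ columns are then within $\lesssim e^{-L\ell}$ of the span of the $l_i$ selected ones, so the next selections fall in the next block. There are boundedly many selections, and Fubini's theorem bounds the volume by
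$$\lesssim\exp\Bigl(-L\ell\sum_i(j_i-j_{i-1}-l_i+l_{i-1})(m-l_i)\Bigr)=e^{-L\ell\chi(t)}.$$
This proves the claim. Hence $\mathcal M$ has volume at most $\exp(-L\int_0^T\chi+\varepsilon_1L)$.

\medskip\noindent\textbf{Step 2: the shift.}
Fix $A'\in\mathcal M$ and let $\mathcal B=\{\bb':(A',\bb')\in\mathcal N\}$. Take a good interval and two points of $\mathcal B$ at distance $\ll e^{-\tau Lt}$. The difference of their solutions at time $L(t+\ell)$ gives a vector of $\Lambda_{Lt}(A')$ of norm $\ll e^{\sigma L(t+\ell)}$. This vector lies in $V_j$ with $j=d-p(t)$, and $F_j'=m-c(t)$. By \eqref{sv}, the difference of the two points is within $\lesssim e^{-\tau L(t+\ell)}$ of a fixed subspace of dimension $m-c(t)$. So the volume of the $e^{-\tau Lt}$-neighborhood of $\mathcal B$ shrinks by a factor $\lesssim e^{-L\ell\tau c(t)}$ across the interval. Therefore, for a prescribed $T_1\le T$,
\begin{equation}\label{bvol}
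\operatorname{vol}\bigl(\text{the $e^{-\tau LT_1}$-neighborhood of }\mathcal B\bigr)\le\exp\Bigl(-L\int_0^{T_1}\tau c+\varepsilon_1L\Bigr).
\end{equation}
With $T_1=T$, this and Step 1 settle (E1).

\medskip\noindent\textbf{Step 3: the estimate (E2).}
By Lemma \ref{noswitch} and compactness, $A$ has no switching time in $[L(s+\varepsilon_1),L(s'-\varepsilon_1)]$. By Lemma \ref{switch} and the choice of $T$, some $\bq$ satisfies
$$\|\bq\|\le e^{L(\sigma s+O(\varepsilon_1))}\quad\text{and}\quad\|A'\bq+\bb'\|_\Z\le e^{-L(\tau s'-O(\varepsilon_1))}.$$
Counting points of $\Lambda_{Ls}(A')$, we see that a cube of side $\asymp e^{-\tau Ls}$ contains at most $e^{L(N(s)+O(\varepsilon_1))}$ points $\bp-A'\bq$ with $\bq$ of this size. So $\mathcal B$ fills a proportion at most $e^{L(N(s)-m\tau(s'-s)+O(\varepsilon_1))}$ of any such cube. Now use \eqref{bvol} with $T_1=s$, noting that $\tau(s'-s)=T-s$.

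\medskip\noindent\textbf{Step 4: the estimate (E3).}
Let $(e^{-LT}\by,\bx-{}^tA'\by)$ be a shortest non-zero vector of the dual of $\Lambda_{LT}(A')$. The integer vectors $\by,\bx$ depend only on $A'$. Ignoring factors $e^{O(\varepsilon L)}$, the corresponding dual vector for $A$ has length $e^{-L(T-Y)}$, and so it annihilates $V_{d-j}$. The dual vectors annihilating $V_{d-j}$ form a lattice of rank $j$, whose covolume at time $Lt$ is $e^{-jL(t-Y)}$ for $t\in[T,T']$. No dual vector contracts faster than $e^{-Lt}$, so all vectors of this lattice contract at exactly that rate. Hence
$$e^{LY}\lesssim\|\by\|\lesssim e^{LY},\qquad\|\bx-{}^tA\by\|\lesssim e^{-L(T'-Y)}.$$
Let $\bq$ be a solution at time $LT'$, with nearest integer vector $\bp$. Modulo $\Z$,
$$\by\cdot\bb\equiv\by\cdot(A\bq+\bb-\bp)+(\bx-{}^tA\by)\cdot\bq.$$
Therefore $\|\by\cdot\bb'\|_\Z\lesssim e^{L(Y-\min(\tau T',T))}$. As $Y<\tau T$, this holds on a proportion $\lesssim e^{-L\min(\tau(T'-T),\sigma T)}$ of any cube of side $e^{-\tau LT}$. Now use \eqref{bvol} with $T_1=T$.
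\end{proof}

The heart of the paper is the following statement about templates.

\begin{prop}\label{opt}
Let $\eta>0$. Every template with $1\in\cA$ has an estimate $(T,K)$ with $K>(\kappa-\eta)T$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{upper}, assuming Proposition \ref{opt}]
To each template $f$ with $1\in\cA$ attach such an estimate, and the number $\varepsilon$ given by Proposition \ref{cover} for $K'=(\kappa-\eta)T$. Countably many of the resulting open $\varepsilon$-balls cover all these templates.

Let $(A,\bb)\in\cD$ be non-trivial. By Lemma \ref{switch}, the interval $[L-1,L]$ contains a switching time for infinitely many integers $L$. Along a subsequence $f_{A,L}$ converges to a template, and $1$ is active for it by Lemma \ref{noswitch}. So $f_{A,L}$ lies in one of the countably many balls for infinitely many integers $L$. By Proposition \ref{cover} and the Hausdorff--Cantelli lemma, the non-trivial pairs of $\cD$ have dimension at most $mn+m-\kappa+\eta$. Since $\eta$ and $t_0$ are arbitrary and $\hw$ is periodic, the theorem holds for $\{\hw>w\}$. It holds for $\{\hw\ge w\}$ by continuity of $\kappa$.
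\end{proof}

In the rest of this section we prove Proposition \ref{opt} by contradiction. We fix a template with $1\in\cA$ and assume that
\begin{equation}\label{hyp}
K\le(\kappa-\eta)T\quad\text{for every estimate }(T,K).
\end{equation}

\subsection{A Lyapunov function}
We choose real parameters $k,\alpha,\beta$ from the following table. In Cases II--VI we assume $w<d/m$.
$$\begin{array}{c|l|c|c|c}
\text{Case}&&k&\alpha&\beta\\\hline
\text{I}&w\ge d/m&1&n+d/w&0\\
\text{II}&m=1&1&n+\frac12&0\\
\text{III}&m,n\ge2,\ \nu>1&\min(n,k_0)&n+1&0\\
\text{IV}&m,n\ge2,\ \nu\le1&\max(1,E/\sigma)&n+2-k&\sigma\\
\text{V}&m\ge2,\ n=1,\ \nu\le1&1&2&1\\
\text{VI}&m\ge2,\ n=1,\ \nu>1&1&1&0
\end{array}$$
There is one exception: in Case III with $n=2$ and $m\ge4$ we take $\alpha=4$.

In Case IV we have
\begin{equation}\label{kIV}
n+1-2k\ge(1-\nu)w\ge0.
\end{equation}
For $w\le1$ this follows from Lemma \ref{const}(5). For $w>1$ it follows from $k\le m/2$ and $(1-\nu)w=n-(m-1)w$. Lemma \ref{const}(1),(2) and the bound $k_0=(m\tau+\gamma)/(1+\tau)\le m$ now give, in every case,
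\begin{equation}\label{par}
1\le k\le\min(m,n),\qquad0\le E\le\sigma\max(k,\nu),\qquad\alpha\sigma+E\le d\sigma.
\end{equation}
Also $\alpha-\beta\ge1$, and $\alpha\ge2$ if $n\ge2$.

In Cases III and IV we have $\alpha\sigma\ge1$. Indeed, in Case III we have $w<1+n/2\le n$. In Case IV with $m=2$ we have $k=1$ and $w\le n$. In Case IV with $m\ge3$ we have $\alpha\ge(n+3)/2$ and $w\le n/2$.

Define
$$W(h,t)=\int_h^{\max(h,f_d(t))}(k-p(x,t))^+\,dx,\qquad N^*(t)=N\bigl(\min(\sigma t,f_{d-1}(t)),t\bigr),$$
and write $W(t)=W(\sigma t,t)$. Put
$$P=C-(\alpha-\beta)N-\beta N^*-W,\qquad R(t)=\kappa t-P(t),\qquad r(t)=R(t)/t.$$
The functions $P$ and $R$ are Lipschitz and vanish at $0$. By \eqref{hyp} and (E1),
\begin{equation}\label{Rpos}
R(t)\ge\eta t+N(t)+W(t).
\end{equation}

\begin{lem}\label{Wlem}
Let $h(t)$ be an affine function, and take $a,c,p$ at the level $h(t)$. For almost every $t$ with $f_d(t)>h(t)$,
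$$\frac{d}{dt}W(h(t),t)\le\chi-ac+(k-p)^+(f_d'-h').$$
\end{lem}

\begin{proof}
Put $\omega_i=(k-i)^+-(k-i-1)^+\in[0,1]$. Then $W=\sum_{i\ge1}\omega_i(f_d-\max(f_{d-i},h))$. The terms with $i\ge p$ contribute $(k-p)^+(f_d'-h')$ to the derivative. A term with $i<p$ contributes $0$ if $f_{d-i}=f_d$, and at most $(1-f_{d-i}')f_d'$ otherwise. These are terms of $\chi$ that are not counted in $ac$.
\end{proof}

Call a gap $(s,s')$ \emph{long} if $f_d(s)\le\sigma s'$, and \emph{short} otherwise.

\begin{lem}\label{gap}
Let $(s,s')$ be a gap and $\Delta=s'-s$. On the gap, $N'\le0$ and $(P+W)'\ge\chi+m\tau$ almost everywhere. Moreover,
$$P(s')-P(s)\ge\begin{cases}m\tau\Delta+\gamma s'&\text{if the gap is long},\\ \kappa\Delta&\text{if the gap is short}.\end{cases}$$
\end{lem}

\begin{proof}
On the gap $a(t)=0$, so all $f_i\le\sigma t$ have slope $1$. Thus $N$ and $N^*$ do not increase, and $\tau c=m\tau+N'$. This gives the first assertion. Let $h=\sigma s'$. Since $s'$ is active, $a(h,t)\ge1$ for regular $t<s'$.

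Suppose $n=1$. Then $W=0$, and every $f_i$ above $h$ has slope $1$. So
$$\int_s^{s'}\chi\ge\int_s^{s'}c(h,t)\,dt=\sum_i\min\{(f_i(s')-h)^+,\Delta\}.$$
For a long gap this equals $M(s')\ge\gamma s'$. For a short gap the term $i=d$ equals $\Delta$. Also $\Delta$ and all $f_i(s')-h$ are at most $\tau s'$, so the sum is at least $M(s')\Delta/(\tau s')\ge\nu\Delta$. Finally $\max(1,\nu)\ge\gamma+E$ by \eqref{par}.

Suppose $n\ge2$. Every $t>0$ with $f_{d-1}(t)\le\sigma t$ is active, so $N^*=N$ on $[s,s']$. At the level $h$ we have $(a-1)c\ge(n-p)^+$ whenever $c\ge1$. Lemma \ref{Wlem} therefore gives $\chi\ge\partial_t(M+W)(h,t)$. Integrating and using $M(t)=N(t)+\gamma t$, we get
$$P(s')-P(s)\ge(m\tau+\gamma)\Delta+(\alpha-2)(N(s)-N(s'))+S,$$
where
$$S=\int_{\sigma s}^{\min(h,f_d(s))}\max(k,p(x,s))\,dx.$$
For a long gap $S\ge M(s)\ge\gamma s$. The function $p(\cdot,s)$ is non-increasing and has mean at least $\nu$ on $[\sigma s,s]$. So for a short gap $S\ge\sigma\Delta\max(k,\nu)\ge E\Delta$.
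\end{proof}

Define the set of \emph{exceptional times} by $\cH=\varnothing$ in Cases I--III, and by
$$\cH=\{t\in\cA\setminus\{0\}:p(t)=\lceil\nu\rceil\}$$
in Cases IV--VI. Since $p(t)\ge\nu$, this set is closed in $(0,1]$.

\begin{lem}\label{active}
We have $P'\ge\kappa$ almost everywhere on $\cA\setminus\cH$.
\end{lem}

\begin{proof}
Here $a\ge1$. In Cases III--V we have $p\ge2$, so $N^*=N$ locally. By \eqref{Nprime} and Lemma \ref{Wlem},
$$P'\ge\rho(\bar a,c)-(k-p)^+(f_d'-\sigma),\qquad\rho(\bar a,c):=(n-\bar a+\tau)c+\alpha(\gamma+\sigma\bar a-\tau c).$$
If $c=m$, then $p\ge k$ and $\rho=m\tau+a(m-\alpha\sigma)\ge\kappa$ by \eqref{par}. So let $c<m$.

\medskip\noindent\textbf{Case I.} We have $\rho-\kappa=(a-1)(\gamma+E)+(m-c)(\bar a+m\sigma-\tau)$. This is non-negative if $\bar a\ge1$. If $\bar a=0$, then $m-c=m-p\le n/w$, so $\rho-\kappa\ge(n-1)\gamma+m\sigma-n\sigma\ge0$.

\medskip\noindent\textbf{Case II.} Here $c=0$ and $\bar a\ge1$, so $n\ge2$ and $\sigma<1/3$. Then $\rho\ge(n+\frac12)(\gamma+\sigma)\ge\kappa$ by Lemma \ref{const}(3).

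\medskip\noindent\textbf{Cases V and VI.} Here $\bar a=0$ and $c=p$. In Case V, $\rho=\sigma p+2\gamma\ge2\sigma+2\gamma\ge\kappa$. In Case VI, $\rho=p+\gamma\ge\nu+1+\gamma$, while $\kappa\le\sigma+\gamma+\nu$ by \eqref{par}.

\medskip
In Cases III and IV, the function $\rho(\bar a,c)-\tau(k-\bar a-c)^+$ is concave in $c$. For $c=1$ it is non-decreasing in $\bar a$, because $\alpha\sigma\ge1$. So it remains to treat $c=0$, where $f_d'=0$ and $\bar a\ge2$, and to prove
\begin{equation}\label{corners}
\min\{\rho(1,1),\rho(0,2)\}\ge\kappa+\tau(k-2)^+.
\end{equation}

\medskip\noindent\textbf{Case III.} Put $S=2(n\sigma+2\gamma)=2(1+\tau)k_0\ge\kappa+2\tau k_0$, and note that $k_0\ge1$. If $c=0$, then $n\ge3$ and $\rho\ge(n+1)(\gamma+2\sigma)\ge S$.

If $\alpha=n+1$, the minimum in \eqref{corners} is $S+(n-3)\gamma-\tau$. For $n\ge3$ this is at least $\kappa+\tau(2k_0-1)$, which suffices. For $n=2$ we have $k\le2$. If also $m\le3$, the minimum is at least $\kappa+\tau(2k_0-1-\nu)\ge\kappa$, because $k_0\ge\min(2,\nu)$ and $1<\nu<3$. If $n=2$ and $\alpha=4$, the minimum is $S-2\tau\ge\kappa$.

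\medskip\noindent\textbf{Case IV.} We use $\kappa\le(n+k)\sigma+2\gamma$. If $c=0$, then by \eqref{kIV},
$$P'\ge\alpha(\gamma+\sigma p)+\sigma(k-p)\ge\alpha\gamma+\sigma(2n+2-k)\ge\kappa.$$
Next, $\rho(0,2)-\rho(1,1)=k-1+\tau>0$, and
$$\rho(1,1)-\tau(k-2)^+-\kappa\ge(n-k)\tau\nu+\sigma(n+1-2k)-\tau(2-k)^+.$$
The middle term is at least $\tau(1-\nu)$ by \eqref{kIV}. Since $(2-k)^+\le\min(1,n-k)$, the right side is non-negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt} in Case I]
By Lemmas \ref{gap} and \ref{active}, $P(s)\ge(m\tau+\gamma)s\ge ms$ for active $s$. Suppose that $(s,s')$ is a long gap. Let $(T,K)$ be as in (E2) and put $h=\sigma s'\le T/w$. Since $M(h,s)=0$, we have $\int_s^T\chi\ge M(h,T)\ge mT-dh$. Hence
$$K\ge P(s)+m(T-s)+mT-dh\ge(2m-d/w)T,$$
contrary to \eqref{hyp}. So all gaps are short and $P(1)\ge\kappa$, contrary to \eqref{Rpos}.
\end{proof}

From now on $w<d/m$. Let $\bar r$ be the supremum of $r$ on $\cA\setminus\{0\}$, so that $\eta\le\bar r<\infty$. We will use the elementary inequality
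\begin{equation}\label{mob}
\frac{\zeta bx}{b+x}-x\le b(\sqrt\zeta-1)^2\qquad(b,x>0,\ \zeta\ge0),
\end{equation}
and the fact that its left side is negative when $\zeta\le1$. In particular $\Phi(x):=B\theta^2x/(B+x)\le x+\gamma$.

\begin{lem}\label{drop}
The function $r$ does not increase from the left end of a gap to its right end. Across a long gap it decreases by at least a constant $\eta'\in(0,\eta)$. For all $t\in[0,1]$,
\begin{equation}\label{anytime}
R(t)-W(t)\le\max\{\bar r,\Phi(\bar r)\}\,t\le(\bar r+\gamma)t,\qquad N(t)\le\bar rt.
\end{equation}
\end{lem}

\begin{proof}
For a gap $(s,s')$, (E2) gives $P(s)+m\tau\Delta\le(\kappa-\eta)(s+\tau\Delta)$. Hence
$$R(s)\ge B\Delta+\eta\tau s'.$$
In particular $s>0$. If the gap is short, then $0<R(s')\le R(s)$. If it is long, then $R(s')\le R(s)+E\Delta-\gamma s$. With $v=\Delta/s$, the identity $Ev-Bv^2-\gamma=-B(v-u)^2$ gives
$$r(s')-r(s)\le\frac{(E-r(s))v-\gamma}{1+v}\le-\frac{B(v-u)^2}{1+v}-\eta\tau v.$$
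The right side is negative and bounded away from $0$ for $v\ge0$.

For active $t$, \eqref{anytime} follows from the definition of $\bar r$ and \eqref{Rpos}. For $t=(1+v)s$ in the gap we have $N(t)\le N(s)$ and $v\le\bar r/B$. By Lemma \ref{gap},
$$\frac{R(t)-W(t)}t\le\frac{\bar r+(E+\gamma)v}{1+v}.$$
The right side is monotone in $v$. It equals $\bar r$ at $v=0$ and $\Phi(\bar r)$ at $v=\bar r/B$.
\end{proof}

Let $\mathcal L$ be the closure of the set consisting of $0$ and the right ends of the long gaps. On $\mathcal L$ we have $R(t)\le(\bar r-\eta')t$. Given an active $t$, let $t_1\le t$ be the last point of $\mathcal L\cup\cH$. Then $R(t)\le R(t_1)$ by Lemmas \ref{gap} and \ref{active}. It follows that
\begin{equation}\label{supH}
\cH\ne\varnothing\quad\text{and}\quad\bar r=\sup_{\cH}r.
\end{equation}
This proves Proposition \ref{opt} in Cases II and III.

\subsection{Exceptional times}
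We are left with Cases IV--VI. Put $j=\lceil\nu\rceil$, $\bar\nu=j-\nu$, $\delta=(k-1)\gamma$, and
$$D=\begin{cases}\kappa-(n+\tau)(\sigma+\gamma)&\text{in Case IV},\\ \kappa-\gamma-j&\text{in Cases V and VI}.\end{cases}$$

\begin{lem}\label{rate}
We have $\delta<\bar r\le D+\delta$, and $R'\le D+\delta$ almost everywhere on $\cA$.
\end{lem}

\begin{proof}
Consider first almost every time in $\cH$. In Case VI, $P'\ge\rho(0,j)=j+\gamma$. In Cases IV and V we have $p=1$, so $W=(k-1)(N+\gamma t)$ and $N'=f_d'-\sigma-\gamma$. Also $N^*=\sum_{i<d-1}(f_{d-1}-f_i)$, whence
$$\chi-nf_d'\ge\sum_{f_i<f_{d-1}}(1-f_i')f_{d-1}'\ge\max\{(N^*)',0\}.$$
Therefore
$$P'\ge(n+\tau)f_d'-(n+1-\beta)(f_d'-\sigma-\gamma)-\delta.$$
In Case IV this equals $(n+\tau)(\sigma+\gamma)-\delta$. In Case V we have $f_d'=1$, and it equals $1+\gamma$. Thus $R'\le D+\delta$ on $\cH$.

For active $t$, let $t_1\le t$ be the last point of $\mathcal L$. Then $R(t)\le(\bar r-\eta')t_1+(D+\delta)^+(t-t_1)$, so $\bar r\le D+\delta$. Finally $W\ge\delta t$ on $\cH$, so $\bar r>\delta$ by \eqref{Rpos}. On $\cA\setminus\cH$ we have $R'\le0<D+\delta$.
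\end{proof}

In particular $D>0$. Given $s'\in\cH$, let $I$ be the component of $\{f_{d-j}<f_{d-j+1}\}$ containing $s'$. We call $s=\inf(\cH\cap I)$ the \emph{entry time} of $s'$.

The sum of the top $j$ functions is concave on $I$. If $j=1$, then $f_d$ has slope $1$ at the start of $I$, since it separates there from $f_{d-1}$. So on $I$ it equals
$$y(t):=\min(t-Y,H)$$
for some constants $Y\ge0$ and $H$. If $n=1$, the top $j$ functions have slope $1$ just before the active time $s'$, and hence on all of $I\cap[0,s']$.

We claim that $s>0$, so that $s\in\cH\cap I$. Otherwise the top $j$ functions equal $t$ near $0$, and there $\chi\ge nj$ and $c\ge j$. Then (E3) with small $T$ gives $j(n+\tau)+\sigma<\kappa$. For $j=1$ this contradicts $\kappa\le n+1$. In Case VI it contradicts $\kappa\le\sigma+\gamma+\nu$.

\subsection{Cases IV and V}
Here $j=1$. Put $B_1=\tau(\sigma+\gamma)$ in Case IV and $B_1=\tau$ in Case V. In Case IV, Lemma \ref{const}(3) gives
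\begin{equation}\label{ratio}
1<\frac{D+B_1}{B_1}\le\frac n{w(n-\sigma)}.
\end{equation}
Since $w>n/m$, this forces $m\ge n$. So $n\sigma<mn/d\le m-1$ in both cases.

The next lemma says that a long stay in $\cH$ has to be paid for at the entry time.

\begin{lem}\label{prepay}
Let $s$ be the entry time of $s'\in\cH$ and let $x=r(s)-\delta$. Then $x\ge\eta$ and
$$r(s')-\delta\le\Phi_1(x):=\frac{(D+B_1)x}{B_1+x}.$$
\end{lem}

\begin{proof}
Let $g=f_d(s')-f_d(s)$. Apply (E3) with $T=s$ and $T'=s+g$, or (E1) if $g=0$. This gives
$$xs\ge\eta s+N(s)+\min(\tau g,\sigma s).$$
In Case V, $g=s'-s$. In Case IV, $g\ge(\sigma+\gamma)(s'-s)-N(s)$. So $x\ge\eta+\min(B_1v,\sigma)$, where $v=s'/s-1$. We have $x\le D$ by Lemma \ref{rate}. Also $D\le\sigma$: use Lemma \ref{const}(4) in Case IV, and $D=E+\gamma-\tau$ in Case V. Hence $v\le x/B_1$.

The function $\varphi(t)=D+\delta-(D-x)s/t$ is non-decreasing, with $\varphi(s)=r(s)$ and $t\varphi'=D+\delta-\varphi$. Let $t_1$ be the last active time in $[s,s']$ with $r(t_1)\le\varphi(t_1)$. By Lemmas \ref{drop} and \ref{rate},
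$$r(s')-r(t_1)\le\int_{\cA\cap[t_1,s']}\frac{D+\delta-r(t)}t\,dt\le\varphi(s')-\varphi(t_1).$$
So $r(s')-\delta\le D-(D-x)/(1+v)\le\Phi_1(x)$.
\end{proof}

The next lemma says that entering $\cH$ has a definite cost. Put
$$\alpha_1=\alpha-1=n+1-k,\qquad G=\alpha_1(\sigma+\gamma)-\gamma-E.$$
Then $k\le(n+1)/2\le\alpha_1\le n$, and $G\ge0$ because $E\le k\sigma$.

\begin{lem}\label{startup}
Every entry time $s$ satisfies $r(s)\le\bar\nu\max\{\bar r,\Phi(\bar r)\}-G\nu$.
\end{lem}

\begin{proof}
Let $s_0=Y/\tau$. Since $y(s)\ge(\sigma+\gamma)s$, we have
$$s_0\le\bar\nu s,\qquad y(s_0)=\sigma s_0,\qquad y(s)-y(s_0)\ge\nu s.$$
On $(s_0,s)$ we have $y(t)>\sigma t$, and we claim that $p\ge2$ almost everywhere. To the left of $I$, the Lipschitz condition gives $f_{d-1}(t)\ge t-Y$. In $I$, a regular time with $p=1$ is active, so it cannot precede $s$.

Put $Z(t)=N(y(t),t)$ and
$$Q=C-\alpha_1N-Z+(d-k)(y-\sigma t).$$
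At $s_0$ we have $Z=N=N^*$, so $Q=P+W$. At $s$ we have $y-\sigma s=M$ and $Z=(d-1)M+N$, so $Q=C-\alpha N-W\le P$. By \eqref{anytime}, it suffices to prove that $Q'\ge\kappa+Gy'$ almost everywhere on $(s_0,s)$. Let
$$g=(c-1)a+\tau c+\alpha_1(\gamma+\sigma\bar a-\tau c).$$
This is affine in $c$, and for $c=m$ it equals $m\tau+a(m-1-\alpha_1\sigma)\ge m\tau$.

Suppose $y'=1$. Then $Z'=\sum_{f_i<y}(1-f_i')\ge a$, and $\sum_{f_i\ge y}f_i'\ge1$ by Lemma \ref{mono}. So $c\ge1$ and $\chi\ge Z'+(c-1)a$. This gives $Q'\ge g+(d-k)\tau$. Put $g_0=\tau+\alpha_1(\gamma+\sigma-\tau)$. Then $g_0+(d-k)\tau=\kappa+G$, so we need $g\ge g_0$. For $c=m$ this holds because $g_0\le\gamma+n\sigma=m\tau$. For $c=1$ it holds because $\bar a\ge1$. For $(\bar a,c)=(0,2)$ we have $g-g_0=n+\tau-\alpha_1>0$. The other values of $c$ lie between these.

Suppose $y'=0$. Then $t\in I$, $Z'=-m$ and $\bar a\ge1$. So $Q'\ge g+a+\gamma+k\sigma$, and we need $g+a\ge m\tau$. This holds for $c=m$. For $c=0$ we have $g+a\ge\alpha_1(\gamma+2\sigma)\ge m\tau$. For $c=1$ the quantity $g+a$ is affine in $\bar a$. Its values at $\bar a=1$ and $\bar a=n$ are $\alpha_1(\gamma+2\sigma)+n-\alpha_1-\sigma$ and $\tau+\alpha_1(m-1)\tau$, and both are at least $m\tau$.
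\end{proof}

Let $x_0\ge\eta$ be the supremum of $r(s)-\delta$ over all entry times. By \eqref{supH} and the last two lemmas,
\begin{equation}\label{cycle}
\bar r-\delta\le\Phi_1(x_0),\qquad x_0+\delta\le\bar\nu\max\{\bar r,\Phi(\bar r)\}-G\nu.
\end{equation}
We show that these inequalities are incompatible. We will use $(\sqrt\zeta-1)/\zeta\le1/4$.

\begin{proof}[Proof of Proposition \ref{opt} in Case IV]
Since $\Phi(\bar r)\le\bar r+\gamma$, \eqref{cycle} and Lemma \ref{const}(4) give
$$\bar\nu\Phi_1(x_0)-x_0\ge\nu(G+\delta-\bar\nu\tau)=\nu(\alpha_1\sigma+n\gamma-E-\tau)\ge\nu\sigma\Gamma,$$
where $\Gamma=\alpha_1-\sigma-w$.

If $w\le1$, then $\sigma+w\le3/2$ and $\alpha_1\ge n-(n-1)\nu/2$, so $\Gamma\ge\bar\nu(n-\frac32)\ge n\bar\nu/4$. If $w>1$, then $w<4/3$ by \eqref{ratio}, and $\nu\le1$ forces $m=n$. Then $k\le n/2$ and $\alpha_1\ge2$, so $\Gamma\ge2-\frac43-\frac37=\frac5{21}$.

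In particular $\Gamma\ge0$. Apply \eqref{mob} with $b=B_1$ and $\zeta=\bar\nu(D+B_1)/B_1$. We get $\zeta>1$, so $\bar\nu>0$, and $\nu\sigma\Gamma\le B_1(\sqrt\zeta-1)^2$. Now $D+B_1=E-(n-2)\gamma\le2\sqrt{B\gamma}$ and $B\le m\sigma\tau\le n\sigma(\sigma+\gamma)$. Hence $B_1\zeta^2\le4n\sigma\nu\bar\nu^2$, and
$$\Gamma\le4n\bar\nu^2\Bigl(\frac{\sqrt\zeta-1}\zeta\Bigr)^2.$$
For $w\le1$ the right side is at most $n\bar\nu^2/4<n\bar\nu/4$. For $w>1$ we have $\zeta\le n/(n-\sigma)$ by \eqref{ratio}, so $(\sqrt\zeta-1)/\zeta\le(1-1/\zeta)/2\le\sigma/(2n)$. The right side is then at most $\sigma^2/n\le1/8$. Both bounds contradict the lower bounds for $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt} in Case V]
Put $\xi=\sqrt\nu$ and $J=(E+\gamma)/\tau=\xi(2z+\xi)$. Then
$$\delta=0,\qquad D+B_1=\tau J,\qquad G=\sigma-E=\tau(m-J),\qquad\theta=1+\xi/z.$$
As $\bar r\le D<E+\gamma$, we have $\Phi(\bar r)\ge\bar r$. So \eqref{cycle} and $B+\tau J=B\theta^2$ give
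$$G\nu\le\bar\nu\,\Phi(\Phi_1(x_0))-x_0=\frac{\bar\nu\tau Jx_0}{\tau\theta^{-2}+x_0}-x_0.$$
Apply \eqref{mob} with $\zeta=\bar\nu J\theta^2$. We get $\zeta>1$, so $\bar\nu>0$, and $G\nu\le\tau\theta^{-2}\zeta^2/16$. That is,
\begin{equation}\label{Vfinal}
16(m-J)\le\bar\nu^2\theta^2(2z+\xi)^2.
\end{equation}
Since $1/\tau=d-\xi^2$, the definition of $z$ reads $(\sqrt d-z)(\sqrt d-\xi)=1$. Squaring the equivalent relation $m+z\xi=\sqrt d(z+\xi)$ gives $z^2+\xi^2=m-1+(1-z\xi)^2/d$. Hence
$$z^2\ge m-1-\xi^2,\qquad m-J\ge\bar\nu z^2.$$

If $m\ge3$, then $z\ge1\ge\xi$, so $\bar\nu\theta^2\le(1-\xi)(1+\xi)^3\le27/16$. The right side of \eqref{Vfinal} is then at most $\frac{243}{16}\bar\nu z^2<16(m-J)$, a contradiction.

If $m=2$, then $z^2\ge\bar\nu$, so $\bar\nu\theta^2\le(\sqrt{\bar\nu}+\xi)^2\le2$. Lemma \ref{const}(2) gives $m-J\ge2\bar\nu/(1+2w)$. Thus \eqref{Vfinal} implies $(2z+\xi)^2\ge16/(1+2w)$, where $w=1/(2-\nu)<1$. For $\nu\ge3/4$ this is false, because $(2z+\xi)^2=J^2/\nu\le16/3$. For $\nu<3/4$ we have $16/(1+2w)>6$. But with $x=\sqrt3-\xi$,
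$$2z+\xi=3\sqrt3-x-2/x\le3\sqrt3-2\sqrt2<\sqrt6.\qedhere$$
\end{proof}

\subsection{Case VI}
Here $n=1$ and $j\ge2$. We show that the cost of entering $\cH$ alone contradicts \eqref{Rpos}.

\begin{proof}[Proof of Proposition \ref{opt} in Case VI]
Put $l=m-j$. Then
\begin{equation}\label{VI}
D=l-z^2-\gamma,\qquad\sigma=\tau(l+\bar\nu),\qquad E=2\tau z\sqrt\nu=D+(j-1)\sigma+\bar\nu\tau.
\end{equation}
Since $D>0$, we have $l\ge1$. If $l=1$, then $m\ge3$, $\gamma<1$, and
$$z=\frac{m-\gamma-\sqrt{\gamma(1+\gamma)}}{\sqrt{m+1}}\ge\frac{m-\frac12-2\gamma}{\sqrt{m+1}}\ge\frac54-\gamma\ge\sqrt{1-\gamma},$$
which gives $D\le0$. So $l\ge2$.

Let $s$ be an entry time. For $1\le i\le j$ put $Y_i=s-f_{d+1-i}(s)$ and $Z_i(t)=N(t-Y_i,t)$. Put $Z=\sum_iZ_i$. We claim that
\begin{equation}\label{columns}
P'\ge m\tau+Z'\quad\text{almost everywhere on }(0,s).
\end{equation}
By \eqref{Nprime}, $P'=\chi+m\tau-\sigma a$. As $n=1$, all $f_i$ with slope less than $1$ have a common value $\phi$. Then $\chi=p(\phi,t)$ and $Z'=\#\{i:t-Y_i>\phi\}$. Since $f_{d+1-i}(t)\ge t-Y_i$, we have $\chi\ge Z'$. Suppose that $a=1$ and $\chi=Z'$. Then $j\le p(t)\le\chi=Z'\le j$. So $t\in\cH$ and $f_{d-j}(t)=\phi<t-Y_j$. The last inequality persists up to time $s$, so $t\in I$. This contradicts the definition of $s$, and proves \eqref{columns}.

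At time $s$ we have $\sum_i(\tau s-Y_i)=\gamma s+N(s)$, that is, $\sum_iY_i=\bar\nu\tau s-N(s)$. Hence
\begin{align*}
Z(s)&\ge jN(s)+(l+1)(\gamma s+N(s))+\sum_i(Y_i-Y_1)\\
&\ge(l+1)\gamma s+(\bar\nu\tau s-jY_1)^+.
\end{align*}
Integrating \eqref{columns} from $0$ gives $R(s)\le(E-l\gamma)s$. Thus $E>l\gamma$.

Next integrate from $s_0=Y_1/\tau\le s$. By \eqref{anytime} and $\bar r\le D$, we have $R(s_0)\le(D+\gamma)s_0$ and $Z(s_0)\le jN(s_0)\le jDs_0$. Therefore
$$R(s)\le(E-l\gamma-\bar\nu\tau)s+((j+1)D+j\tau-E)s_0.$$
The first bracket is not positive, since $l\nu+\bar\nu=(l-1)\nu+j\ge2\sqrt{l\nu}\ge2z\sqrt\nu$. By \eqref{VI} and $(j-1)l\ge j$, the second is at most $j(D-\bar\nu\tau)$. Thus $D>\bar\nu\tau$.

By \eqref{VI}, the inequalities $E>l\gamma$ and $D>\bar\nu\tau$ give
$$\max\{l(j-\bar\nu),\,l+3\bar\nu\}<2z\sqrt\nu<\frac{4z^2}l<4-\frac{4j\tau}l.$$
If $j\ge3$, the left side is at least $4$. If $j=2$, it is at least $l(l+6)/(l+3)$, which exceeds $4$ for $l\ge3$. If $j=l=2$, it is at least $16/5$, while the right side is at most $3$ because $\tau\ge1/4$. This contradiction completes the proof of Proposition \ref{opt}, and hence of Theorem \ref{upper}.
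\end{proof}

\section{Proof of the lower bound}

We no longer need the notation introduced in Section 3. The letter $k$ now numbers the steps of a construction.

\subsection{A random construction for $w<d/m$}

\begin{prop}\label{low1}
Let $w<d/m$. For almost every $\bb$, the set $\{A:\hw(A,\bb)\ge w\}$ carries a measure with exponent $mn-\kappa$.
\end{prop}

The solutions will be chosen using only the first $l$ rows of the matrix, where $1\le l\le m$ satisfies
\begin{equation}\label{lcond}
n\le lw<n\theta,\qquad1+w\theta<(1+n/l)\theta,\qquad1+w\theta<\theta\ \text{ if }l<m.
\end{equation}
If $1+w\theta<\theta$, take $l=\lceil n/w\rceil$. Then $u>w$ and $lw<n+w<n\theta$. Otherwise take $l=m$. The middle condition then says that \eqref{theta} is less than $m$. Also $w\theta\ge u$, so $n\sigma=B(1+w\theta^2-u^2)>Bu=\gamma/u$, which is $mw<n\theta$.

We call the first $l$ rows or coordinates \emph{upper} and the others \emph{lower}. Put
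$$h_k=\theta^k,\quad t_k^*=(1+n/l)h_k-\sqrt{h_k},\quad t_k=(1+w)h_k,\quad T_k=h_k+wh_{k+1}.$$
For large $k$ we have $T_{k-1}<t_k^*<t_k<T_k$, and also $T_{k-1}<h_k$ if $l<m$. For an $l\times n$ matrix $Y$ write $\Gamma_t(Y)=\{(2^t(Y\bq-\bp),\bq)\}\subset\R^{l+n}$.

Let $X\in[0,1)^{mn}$ and $\bb\in[0,1)^m$ be independent and uniformly distributed, and let $\bb^+$ be the upper part of $\bb$. For a number with binary digits $x_i$ put $x[s,t]=\sum_{s<i\le t}x_i2^{-i}$, and apply this notation entrywise. Fix a large $k_1$ and put $A_{k_1-1}=X[0,T_{k_1-1}]$. Step $k\ge k_1$ is as follows.

Let $Y_k$ be the upper part of $A_{k-1}+X[T_{k-1},t_k^*]$. If the last minimum of $\Gamma_{t_k^*}(Y_k)$ exceeds $2^{h_k}/(2d)$, the construction \emph{fails}. Otherwise every point is within $2^{h_k}/4$ of this lattice. We then choose $(\bp_k,\bq_k)\in\Z^l\times\Z^n$, as a function of $Y_k$ and $\bb^+[0,wh_k]$, such that
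$$2^{h_k}/4\le q_{k,1}\le\|\bq_k\|\le2^{h_k},\qquad\|Y_k\bq_k+\bb^+[0,wh_k]-\bp_k\|\le2^{h_k-t_k^*}.$$
Give each entry of the matrix a \emph{cutoff}. It is $t_k^*$ for the upper entries of the first column, $h_k$ for the lower entries of the first column, and $T_k$ for all other entries. Add to each entry of $A_{k-1}$ the digits of $X$ from $T_{k-1}$ to its cutoff. Then correct the first column, by as little as possible, to get a matrix $A_k$ such that
$$A_k\bq_k+\bb[0,wh_{k+1}]\ \text{ is an integer vector with upper part }\bp_k.$$
Since $wh_k\ge t_k^*-h_k$, an entry with cutoff $t$ is corrected by $O(2^{-t})$. All implied constants are independent of $k$.

If the construction never fails, then $A=\lim A_k$ exists and $\|A-A_k\|\ll2^{-T_k}$. Hence $\|A\bq_k+\bb\|_\Z\ll2^{-wh_{k+1}}$ for all $k$, and so $\hw(A,\bb)\ge w$.

\begin{lem}\label{fail}
The probability of failure tends to $0$ as $k_1\to\infty$.
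\end{lem}

\begin{proof}
We bound the probability of failure at step $k+1$. Write $h=h_{k+1}$ and $t^*=t^*_{k+1}$, and let $Y$ be the upper part of $A_k+X[T_k,\infty]$. Then $\|Y-Y_{k+1}\|\ll2^{-t^*}$. By Mahler's theorem, failure gives $(\by,\bx)\in\Z^l\times\Z^n$ with
\begin{equation}\label{dualvec}
0<\|\by\|\ll2^{t^*-h},\qquad\|{}^tY\by-\bx\|\ll2^{-h}.
\end{equation}
At the first step $Y$ is uniform, and this has probability $\ll2^{l(t^*-h)-nh}=2^{-l\sqrt h}$.

For $k\ge k_1$, condition on the digits of $X$ up to $t_k$ and of $\bb$ up to $wh_k$, and assume success up to step $k$. These digits determine $A_{k-1}$, $Y_k$, $\bp_k$ and $\bq_k$. Columns $2,\dots,n$ of $Y$ are uniform in cubes of side $\asymp2^{-t_k}$. Given these, the first column of $Y$ is a constant, minus $\bb^+[wh_k,wh_{k+1}]/q_{k,1}$, plus the corresponding part of $X[T_k,\infty]$. The second term is uniform on a grid of mesh $\asymp2^{-T_k}$ in a cube of side $\asymp2^{-t_k}$. The third is independent of it and uniform in a cube of side $\asymp2^{-T_k}$. The constant varies by $O(2^{-t_k})$ with the other columns. Therefore $Y$ has density $\ll2^{lnt_k}$, and it lies within $O(2^{-t_k})$ of a fixed matrix $Y_0$ with $\|Y_0-Y_k\|\ll2^{-t_k^*}$.

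Let $2^{\varphi_i}$ be the minima of $\Gamma_{t_k}(Y_0)$, so that $\sum_i\varphi_i=lt_k+O(1)$. By success at step $k$ and Minkowski's theorem, all minima of $\Gamma_{t_k^*}(Y_0)$ are $2^{h_k+O(\sqrt{h_k})}$. Hence
$$h_k-O(\sqrt{h_k})\le\varphi_i\le(1+w-n/l)h_k+O(\sqrt{h_k}).$$
By \eqref{lcond}, $\theta>1+w-n/l$, so $h-\max\varphi_i\gg h$.

Sort the pairs $(\by,\bx)$ by the integer $H$ with $\|\by\|\asymp2^{t_k-H}$. Then $H\ge H_0:=t_k+h-t^*-O(1)$. A given pair satisfies \eqref{dualvec} with probability $\ll2^{n(H-h)}$. It can do so only if the corresponding vector in the dual of $\Gamma_{t_k}(Y_0)$ has norm $\ll2^{-\min(H,h)}$. This forces $H\le\max\varphi_i+O(1)$, and it leaves $\ll2^{\sum(\varphi_i-H)^+}$ pairs. The total exponent
$$\sum_i(\varphi_i-H)^++n(H-h)$$
is convex in $H$. At the upper end of the range it is at most a negative constant times $h$. Since $lw<n\theta$, the lower end $H_0$ is below every $\varphi_i$, and there the exponent is $l(t_k-H_0)-nh+O(1)=-l\sqrt h+O(1)$. So the probability of failure is $\ll h2^{-\sqrt h}$, which is summable in $k$.
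\end{proof}

\begin{proof}[Proof of Proposition \ref{low1}]
By Lemma \ref{fail} and Fubini's theorem, for almost every $\bb$ there is a $k_1$ for which success has positive probability in $X$. Fix such $\bb$ and $k_1$, and let $\mu$ be the distribution of $A$ on the event of success.

Let $T_{k-1}\le t\le T_k$. If $A$ lies in a given ball of radius $2^{-t}$, then each $A_i$ with $i\le k$ lies within $O(2^{-\min(t,T_i)})$ of its center. Given $A_{i-1}$, this determines the digits of $X$ added at step $i$, up to position $t$, apart from boundedly many choices. So the ball has measure at most $2^{-mnt+\phi(t)+O(k)}$, where
$$\phi(t)=\sum_{i\ge k_1}\Bigl(l\,\bigl|[t_i^*,T_i]\cap[0,t]\bigr|+(m-l)\,\bigl|[h_i,T_i]\cap[0,t]\bigr|\Bigr).$$
By Lemma \ref{const}(1),
$$\phi(T_k)=\sum_{i\le k}(mw\theta-n)h_i+o(T_k)=\kappa T_k+o(T_k).$$
Since $\phi$ is convex on $[T_{k-1},T_k]$, we get $\phi(t)\le\kappa t+o(t)$.
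\end{proof}

\subsection{A sparse construction for $w\ge d/m$}

\begin{prop}\label{low2}
Let $w\ge d/m$. Let $\Omega$ be either $M_{m,n}(\R)\times\R^m$ or, if $n\ge2$, the slice $M_{m,n}(\R)\times\{\bb\}$ for $\bb$ outside a certain null set. Then the non-trivial pairs in $\Omega$ with $\hw\ge w$ carry a measure with exponent $\dim\Omega-\kappa$.
\end{prop}

\begin{proof}
Put $S(\bp,\bq)=\{(A,\bb)\in\Omega:A\bq+\bb=\bp\}$, and enumerate these sets. For $\bq\ne0$ they are affine subspaces of dimension $g=\dim\Omega-m\ge m$.

Call $A$ \emph{generic} if $t^{-1}\log\lambda_d(\Lambda_t(A))\to m/d$. By the Borel--Cantelli lemma and Minkowski's theorem, almost every $A$ is generic. Hence almost every point of each $S(\bp,\bq)$ with $\bq\ne0$ has a generic matrix. For slices this holds for almost every $\bb$, by Fubini's theorem. In that case we also require $\bb\notin\mathbb Q^m$, so that these subspaces are distinct.

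We construct finite families of closed Euclidean balls of radius $r_k$, with $4r_k$-separated centers. Each ball has a mass and a label $(\bp,\bq)$ with $\bq\ne0$, and its center lies on $S(\bp,\bq)$. Start with one such ball of mass $1$. Given the $k$th family, choose $h$ very large and put
$$t=(d/m-1/k)h,\qquad\varrho=C_ke^{-t},\qquad r_{k+1}=C_k^{-1}e^{-wh},$$
where $C_k$ is a large constant depending only on the $k$th family.

Take a ball with label $(\bp,\bq)$, and write $S=S(\bp,\bq)$. Consider the points of $S$ within $r_k/2$ of the center. For large $h$, at least half of them, by volume, have the following two properties.
\begin{itemize}
\item $\lambda_d(\Lambda_t(A))\le e^h/(10d^2)$.
\item They are at distance more than $3\varrho$ from those of the first $k$ sets in the enumeration that differ from $S$.
\end{itemize}
Select $\gg(r_k/\varrho)^g$ such points that are $4\varrho$-separated.

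Let $\boldsymbol\omega\in\R^n$ be a Euclidean unit vector, orthogonal to $\bq$ if $\Omega$ is a slice. For each selected point $(A,\bb)$ there is $(\bp',\bv)\in\Z^m\times\Z^n$ with
$$\|\bv-\tfrac12e^h\boldsymbol\omega\|\le e^h/(20d),\qquad\|A\bv-\bp'\|\le e^{h-t}.$$
Replace $A$ by $A^*=A-(A\bv-\bp')\,{}^t\boldsymbol\omega/(\boldsymbol\omega\cdot\bv)$ and $\bb$ by $\bp-A^*\bq$. This gives a point of $S\cap S(\bp+\bp',\bq+\bv)$ within $\varrho/2$ of $(A,\bb)$. The intersection has dimension $g-m$. So it contains $\gg(\varrho/r_{k+1})^{g-m}$ points that are $4r_{k+1}$-separated and within $\varrho$ of $(A,\bb)$. These are the new centers, with label $(\bp+\bp',\bq+\bv)$. Divide the mass of the ball equally among the selected points, and then equally among their new centers.

The families are nested, and they define a probability measure $\mu$ on a Cantor set. On each new ball $\|A\bq+\bb-\bp\|\le e^{-wh}$, while $e^h\ll\|\bq+\bv\|\le e^h$. Hence $\hw\ge w$ on the Cantor set. The labels tend to infinity, so the second property above shows that the Cantor set contains no trivial pair.

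Let $\mu_k$ be the largest mass in the $k$th family. A ball $U$ of radius $r\in[r_{k+1},r_k]$ satisfies
$$\mu(U)\ll\mu_k(r/r_k)^g\max(1,\varrho/r)^m,$$
with a constant independent of $k$. Put $s=g-m+d/w=\dim\Omega-\kappa$. If $h$ is chosen large enough, the bound at $r=r_{k+1}$ is at most $r_{k+1}^{s-O(1/k)}$. In particular $\mu_k\le r_k^{s-O(1/k)}$. As a function of $r$, the bound is a power with exponent $g\ge s$ above $\varrho$, and with exponent $g-m\le s$ below $\varrho$. So it is at most $r^{s-o(1)}$ on the whole range.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Pairs with $\hw=w<\infty$ are non-trivial. So Theorem \ref{upper} and Lemma \ref{slice} give both upper bounds. This settles Theorem \ref{thm2} when $n=1$ and $w\ge d/m$.

In all other cases $mn-\kappa(w)>0$. For almost every $\bb$, Proposition \ref{low1} or \ref{low2} gives a measure $\mu$ with exponent $mn-\kappa(w)$ on $\{A:\hw(A,\bb)\ge w\}$. It gives no mass to trivial pairs; for $w<d/m$ this is because $mn-m<mn-\kappa(w)$. Apply Theorem \ref{upper} and Lemma \ref{slice} with $w+1/i$ in place of $w$, for every $i\ge1$. Since $\kappa$ is strictly increasing, for almost every $\bb$ the measure $\mu$ gives no mass to $\{\hw>w\}$. So it is carried by $\{\hw=w\}$, and Theorem \ref{thm2} follows.

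For $w<d/m$, the lower bound in Theorem \ref{thm1} follows from Theorem \ref{thm2} and Lemma \ref{slice}. For $w\ge d/m$, apply the preceding argument to the measure of Proposition \ref{low2} on the whole space.
\end{proof}

\section{Concluding remarks and open questions}

\subsection{Individual shifts}
In contrast to Theorem \ref{thmKK}, Theorem \ref{thm2} does not hold for every $\bb\notin\Z^m$. Let $m=n=1$ and let $b$ be rational but not an integer. If $\hw(A,b)>1$, then clearing the denominator of $b$ shows that $A$ is singular, hence rational. So the level sets for $1<w<2$ have dimension $0$, although they have positive dimension for almost every $b$. It would be interesting to know how the dimension depends on the Diophantine type of $\bb$.

\subsection{Hausdorff measure}
Our covering argument loses factors $e^{o(L)}$, so it does not determine the measure at the critical dimension. Is there a criterion on $\psi$ for the Hausdorff measure of $\widehat D_{m,n}(\psi)$, parallel to the criterion of \cite{KK} for its complement?

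\subsection{Homogeneous and weighted settings}
The term $\tau c$ in the cost and the estimate (E3) both come from varying $\bb$, and our treatment of exceptional times uses both. The proof therefore does not apply to the homogeneous uniform exponent. With unequal weights, the entries of $A$ are resolved at different rates, and Proposition \ref{cover} would need a self-affine version.

\end{document}
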